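# Understanding and stopping the phase diffusion of Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Two halves of a split Bose-Einstein condensate lose their relative phase, even at zero temperature and without noise. In their Varenna lectures, Ketterle, Durfee and Stamper-Kurn [1] give the rate of this phase diffusion as

$$\gamma_\phi=\frac{d\mu}{dN}\frac{\Delta N}{\hbar}=\frac25\,\frac{\mu}{\hbar}\,\frac{\Delta N}{N}.\tag{1}$$

Here $\Delta N$ is the uncertainty of the number difference, and the last form holds for a harmonic trap in the Thomas-Fermi limit. Equation (1) is the quantitative limit on coherence in those lectures, and it still governs the design of trapped-atom interferometers.

We show that the limit can be removed for a single atomic species without changing its repulsive interactions. First, no trap at rest can reduce $d\mu/dN$ below the value for a uniform gas filling the container. Second, in a suitable rotating trap, an arbitrarily weak deformation makes $d\mu/dN$ vanish, together with any prescribed number of higher derivatives. It can also make $d\mu/dN$ negative. Third, the cancellation extends to the exact many-body energies. For every $K$ and every $0<\delta<1$ we obtain a trap in which the ground-state energy of $n$ atoms satisfies

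$$E_n=E_N+\mu_N(n-N)+O(N^{-K})\qquad\text{for }|n-N|\le N^{1-\delta}.\tag{2}$$

The relative phase then survives for times $t\ll N^K$.

The first two results include the Gross-Pitaevskii equation, on which eq. (1) is based. The third concerns a pair potential of short but fixed range, with strength of order $1/N$. We treat traps at rest in sect. 2, construct the rotating trap in sect. 3, and discuss coherence and the limitations of the result in sect. 4. The many-body estimates are in the Appendix.

### 1.1. Basic features of phase diffusion

A state with a definite relative phase is a superposition of states with $N+k$ atoms in one well and $N-k$ in the other. As usual, we take each component to be in its ground state. It evolves with energy $E_{N+k}+E_{N-k}$, so the curvature of $E_n$ makes the components dephase.

To compare time scales, we let $N$ grow at fixed container size and fixed interaction energy per atom. Then $d\mu/dN$ is ordinarily of order $1/N$. Squeezing reduces $\Delta N$, but a well-defined phase requires $\Delta N\gg1$ (table I).

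**Table I.** Coherence times for a single repulsive species, in units of $\hbar$ divided by the interaction energy per atom.

| Method | $\Delta N$ | Coherence time |
|---|---|---|
| Binomial splitting [1, 2] | $N^{1/2}$ | $N^{1/2}$ |
| Number squeezing [3, 4] | $1\ll\Delta N\ll N^{1/2}$ | $N/\Delta N\ll N$ |
| This work | anything up to $N^{1-\delta}$ | $N^K$, for any chosen $K$ |

### 1.2. Phase diffusion 1996–2026

**1.2.1. Squeezing and tuning.** Phase diffusion was predicted in refs. [2]. Number squeezing has slowed it in experiments [3], and the resulting trade-off with phase sensitivity has been optimized [4]. One can also remove the interactions by tuning the scattering length to zero [5], or weaken them by expanding the cloud, as in recent lattice interferometry [6].

**1.2.2. Two components.** With two internal states, intra- and interspecies interactions can compensate each other [7]. The closest precedent for our work is by Goldstein, Moore, Pu and Meystre [8]. In mean-field theory they found a density-independent chemical potential for two interconverting components in a uniform waveguide, when the couplings satisfy $g_{ab}^2=g_ag_b$. They asked whether trap design could achieve this in a three-dimensional trap. We obtain the cancellation in such a trap, to any finite order, with only one component and including quantum fluctuations. There is also an analogy with the flux-tuned cancellation of the Kerr effect in superconducting circuits [9].

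**1.2.3. Rotating gases.** Rotating condensates can break axial symmetry [10], and a co-rotating potential can lock the orientation of their vortices [11]. Liu, Wang and Zhao found numerically that rotating ground states at fixed $N$ and at fixed $\mu$ can differ where the number of vortices changes [12]. Our construction instead gives a smooth branch of unique, gapped ground states. For the many-body problem we adapt the methods of refs. [13–15].

## 2. Condensates in a rotating container

### 2.1. Many-body and mean-field descriptions

We set $\hbar=2m=1$. The atoms occupy a cylinder $D$ with hard walls and coordinates $(r,\varphi,z)$. In the rotating frame,

$$H_n=\sum_{j=1}^n h_j+g\sum_{i<j}v(x_i-x_j),\qquad h=-\nabla^2+V-\Omega L_z,\tag{3}$$

with a smooth bounded potential $V$. We use $v(x)=e^{-|x|/b}/(8\pi b^3)$, whose Fourier transform is $(1+b^2k^2)^{-2}$. In mean-field theory we also allow $b=0$, meaning $v=\delta$ and $g=8\pi a$, with $a$ the scattering length.

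Write $(\sigma,\sigma)=\iint\sigma(x)v(x-y)\sigma(y)$. For real $\sigma$ supported in $D$, the Cauchy-Schwarz inequality in Fourier space gives

$$(\sigma,\sigma)\ge\frac1{\mathcal V}\Big(\int\sigma\Big)^2,\qquad \mathcal V=\inf_{f=1\text{ on }D}\|(1-b^2\nabla^2)f\|^2.\tag{4}$$

For $b=0$, $\mathcal V$ is the volume of $D$.

We normalize the condensate wavefunction to $\|\psi\|^2=s\simeq gn$, put $\rho=|\psi|^2$, and define

$$F(\psi)=\langle\psi,h\psi\rangle+\tfrac12(\rho,\rho),\qquad \mathcal E(s)=\min_{\|\psi\|^2=s}F(\psi).$$

The mean-field energy is $\mathcal E(s)/g$, so $\mu=\mathcal E'$ and $d\mu/dN=g\mathcal E''$.

The grand-canonical functional $\mathcal G=F-\mu\|\psi\|^2$ is a continuous polynomial on $H^1_0(D)$, and it is coercive by (4). Its minimizing sequences are precompact, since $H_0^1$ embeds compactly in $L^4$. Its second variation is

$$Q(\xi)=\langle\xi,(h+v*\rho-\mu)\xi\rangle+2(\mathrm{Re}\,\bar\psi\xi,\mathrm{Re}\,\bar\psi\xi).$$

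This is a compact perturbation of $\|\nabla\xi\|^2$, so strict positivity on a closed subspace implies coercivity there.

We call a minimizer at fixed $s$ *regular* if it is unique up to a phase and $Q>0$ on $\psi^\perp\setminus\{0\}$. By compactness and the implicit function theorem, a regular minimizer stays regular and varies smoothly under small changes of $s$ and $V$.

### 2.2. Traps at rest

For $\Omega=0$ the minimizer is unique and positive by the standard convexity argument [16]. It is therefore the ground state of $L=h+v*\rho-\mu$. Hence $L\ge0$, and the minimizer is regular.

Differentiating $L\psi=0$ with respect to $s$ gives $L\psi'+(v*\rho')\psi=\mu'\psi$. We multiply by $2\psi'$ and use $\int\rho'=1$:

$$\mathcal E''=2\langle\psi',L\psi'\rangle+(\rho',\rho')\ge\frac1{\mathcal V}.\tag{5}$$

Thus $d\mu/dN\ge g/\mathcal V$ for every potential at rest inside the container. With rotation, $L$ need not be nonnegative, and this argument fails.

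## 3. Static properties

### 3.1. Vortices as a buffer for atoms

Take an axially symmetric potential $V_0$, and let $R_\theta\psi(\varphi)=\psi(\varphi+\theta)$. Our first requirement is nondegenerate symmetry breaking at some chemical potential $\mu_0$.

**(A)** The minimizers of $\mathcal G$ form a smooth torus, parametrized one-to-one by $e^{i\zeta}R_\theta\psi^\circ$ with $\zeta,\theta$ modulo $2\pi$. The form $Q$ vanishes only in directions tangent to this torus.

Now add a weak potential $W$ and let $\mu$ be close to $\mu_0$. Through $R_\theta\psi^\circ$ take the affine slice orthogonal to the torus in the real $L^2$ product. By the implicit function theorem, $\mathcal G$ has a unique nearby minimizer $\psi(\theta)$ on this slice, smooth in $(\theta,\mu,W)$. Call the minimum $G(\theta,\mu;W)$. This reduction has three properties.

- All minimizers of $\mathcal G$ lie near the torus. Up to phases, they are therefore the states $\psi(\theta)$ at the minima of $G$. At such a state the null space of $Q$ is spanned by $i\psi$ and, if $G_{\theta\theta}=0$, by $\partial_\theta\psi$.
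- The slices do not depend on $\mu$ or $W$. Hence $G_\mu=-\|\psi(\theta)\|^2$ and $\delta G/\delta W=|\psi(\theta)|^2$.
- For $W=0$, $G$ is independent of $\theta$ and $|\psi(\theta)|^2=R_\theta\rho$, where $\rho$ depends smoothly on $\mu$.

Differentiating $s=-G_\mu$ along the equilibrium curve $G_\theta=0$ gives

$$\frac{ds}{d\mu}=-G_{\mu\mu}+\frac{G_{\theta\mu}^2}{G_{\theta\theta}}.\tag{6}$$

This formula shows the mechanism. Suppose that $W$ provides no restoring torque, $G_{\theta\theta}=0$, but couples the orientation to the atom number, $G_{\theta\mu}\neq0$. Added atoms are then accommodated by turning the vortex pattern, and $\mu$ does not rise.

To control the two coefficients independently, the density $\rho=\sum_j\rho_j(r,z)e^{ij\varphi}$ of the undeformed trap must have enough structure. For an integer $M\ge3$ we require:

**(B)** At $\mu_0$ the harmonics $\rho_1,\dots,\rho_M$ are nonzero, and the functions $\partial_\varphi\rho,\dots,\partial_\varphi^{2M-1}\rho,\ \partial_\mu\partial_\varphi\rho$ are linearly independent.

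A $\mu$-dependent choice of orientation only adds a multiple of $\partial_\varphi^2\rho$ to the last function, so it does not affect (B). We verify both requirements in sect. 3.3.

### 3.2. Flattening the chemical potential

**Theorem 1.** *Assume (A) and (B). There are arbitrarily small smooth potentials $W$, and $s_*$ close to $\|\psi^\circ\|^2$, such that in the trap $V_0+W$:*

1. *The minimizer at $s_*$ is regular.*
2. *$\mathcal E^{(k)}(s_*)=0$ for $2\le k\le2M-1$.*
3. *There are smooth potentials $Y_2,\dots,Y_{M-1}$ such that, on adding $\sum_iw_iY_i$ to the trap,*

$$\partial_{w_i}\partial_s^k\mathcal E(s_*,w=0)=\delta_{ik},\qquad 2\le i,k\le M-1.\tag{7}$$

The proof has four steps.

**3.2.1. Design to first order.** The first-order change of $G$ is $A_W(\theta,\mu)=\int W R_\theta\rho$. Its $j$-th harmonic in $\theta$ pairs $\rho_j$ with a harmonic of $W$. Since $\rho_1,\dots,\rho_M\ne0$, there is a smooth real $W'$ with

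$$A_{W'}(\theta,\mu_0)=(1-\cos\theta)^M+\text{const}.$$

By the independence in (B), there are also smooth potentials $W_1,\dots,W_{2M-1}$ and $W''$ such that, at $(0,\mu_0)$ and for $1\le k\le2M-1$,

$$\partial_\theta^kA_{W_i}=\delta_{ik},\qquad \partial_\theta^kA_{W''}=0,\qquad \partial_\mu\partial_\theta A_{W''}=1.$$

In particular $A_{W''}(\theta,\mu_0)-A_{W''}(0,\mu_0)=O(\theta^{2M})$. Adding a small multiple of $W''$ to $W'$ if necessary, we obtain a potential $W_0$ with

$$A_{W_0}(\theta,\mu_0)-A_{W_0}(0,\mu_0)\ge c\,\theta^{2M}\quad(|\theta|\le\pi),\qquad \partial_\mu\partial_\theta A_{W_0}(0,\mu_0)\ne0,$$

where $c>0$. The first $2M-1$ derivatives in $\theta$ still vanish at $(0,\mu_0)$.

**3.2.2. Removing higher orders.** Put $W=\epsilon(W_0+\sum_it_iW_i)$. The function $\epsilon^{-1}[G(\theta,\mu;W)-G(\theta,\mu;0)]$ is smooth through $\epsilon=0$, where it equals $A_{W_0}+\sum_it_iA_{W_i}$. The implicit function theorem gives $t_i=O(\epsilon)$ for which its first $2M-1$ derivatives in $\theta$ vanish exactly at $(0,\mu_0)$.

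Its $2M$-th derivative differs from that of $A_{W_0}$ by $O(\epsilon)$, uniformly in $\theta$. For small $\epsilon>0$, Taylor's formula therefore yields

$$\tfrac12c\,\epsilon\,\theta^{2M}\le G(\theta,\mu_0)-G(0,\mu_0)\le C\epsilon\,\theta^{2M}\quad(|\theta|\le\pi),\qquad G_{\theta\mu}(0,\mu_0)\neq0.\tag{8}$$

**3.2.3. Fixed atom number.** Keep $\mu=\mu_0$ in the family $\psi(\theta)$, and set $\psi_*=\psi(0)$ and $s_*=\|\psi_*\|^2$. By (8), $\psi_*$ is the unique minimizer of $\mathcal G$ up to a phase. It is hence also the unique minimizer at fixed $s_*$.

The null space of $Q$ consists of real combinations of $i\psi_*$ and $\partial_\theta\psi$. Since

$$2\,\mathrm{Re}\langle\psi_*,\partial_\theta\psi\rangle=-G_{\theta\mu}\ne0,$$

no nonzero null vector lies in $\psi_*^\perp$. This proves statement 1.

For the same reason, $s=\|\psi(\theta)\|^2$ has a smooth local inverse $\theta(s)$. Using $\psi(\theta(s))$ as a trial state gives

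$$0\le\mathcal E(s)-\mu_0s-G(0,\mu_0)\le G(\theta(s),\mu_0)-G(0,\mu_0)=O(|s-s_*|^{2M}).\tag{9}$$

As $\mathcal E$ is smooth, statement 2 follows.

**3.2.4. Fine tuning.** By (9) and regularity, the trial state differs from the true minimizer at $s$ by $O(|s-s_*|^M)$, up to a phase. The true density $\rho^{(s)}$ and $|\psi(\theta(s))|^2$ thus have the same first $M-1$ derivatives at $s_*$.

For small $\epsilon$, the first $M-1$ derivatives of $|\psi(\theta)|^2$ in $\theta$ are independent, by (B) and continuity. Since $\theta'(s_*)\neq0$, the functions $\partial_s^k\rho^{(s)}$ with $1\le k\le M-1$ are independent at $s_*$. Choose $Y_i$ with $\int Y_i\,\partial_s^k\rho^{(s)}=\delta_{ik}$ there. The Hellmann-Feynman relation $\partial_{w_i}\mathcal E=\int Y_i\rho^{(s)}$ gives (7). ∎

### 3.3. A trap which meets the requirements

**Theorem 2.** *For every sufficiently small $b\ge0$ there are a cylinder $D$, a smooth axially symmetric $V_0$, a frequency $\Omega$ and a chemical potential $\mu_0$ for which (A) holds and (B) holds for every $M$.*

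The condensate will consist of an inner cloud without circulation and an outer ring with one quantum of circulation.

**3.3.1. Two degenerate orbitals.** Take

$$D=\{r<3,\ 0<z<1\},\qquad \Omega=\tfrac3{10},\qquad V_0=\Lambda B(r)+\tau S(r).$$

The smooth barrier $B\ge0$ is positive exactly for $1<r<2$. The smooth step $S$ equals 1 for $r\le1$ and 0 for $r\ge2$. Let $h_l$ be the restriction of $h$ to angular momentum $l$. Since $h_l\ge l^2/9-\Omega|l|-C$, only finitely many $l$ compete for the lowest level.

As $\Lambda\to\infty$, monotone convergence of quadratic forms decouples the regions $r<1$ and $2<r<3$. Their lowest levels are $I_l+\tau-\Omega l$ and $O_l-\Omega l$, where $I_l$ and $O_l$ are the lowest Dirichlet eigenvalues of $-\nabla^2$ with angular momentum $l$. Bounding the centrifugal term gives

$$I_l-I_0\ge l^2,\qquad O_1-O_0\le\tfrac14,\qquad O_l-O_1\ge\tfrac19(l^2-1)\quad(|l|\ge1).$$

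Because $\frac14<\Omega<\frac13$, the inner minimum occurs only at $l=0$ and the outer minimum only at $l=1$. These two levels cross as $\tau$ varies. For large finite $\Lambda$, continuity gives a nearby $\tau$ at which $h_0$ and $h_1$ have exactly the same lowest level, with all other levels higher. We shift this level to zero and write its normalized orbitals as $u_0$ and $u_1e^{i\varphi}$, with $u_0,u_1>0$.

For $\psi=\alpha u_0+\beta u_1e^{i\varphi}$, put $x=|\alpha|^2$ and $y=|\beta|^2$. The interaction energy is $\frac12U_0x^2+Xxy+\frac12U_1y^2$. For $b=0$,

$$U_i=\int u_i^4\ge1/|D|,\qquad X=2\int u_0^2u_1^2.$$

As $\Lambda\to\infty$ the orbitals converge in $L^4$ to functions with disjoint supports. We fix $\Lambda$ so large that $X<\min(U_0,U_1)$. This inequality persists for small $b$.

**3.3.2. Symmetry breaking.** Let $\mu>0$ be small. A minimizer has $\mathcal G\le0$, so (4) gives $\|\psi\|^2\le2\mu\mathcal V$ and $\langle\psi,h\psi\rangle\le\mu\|\psi\|^2$. It is therefore small in $H^1_0$.

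Write $\psi=\alpha u_0+\beta u_1e^{i\varphi}+\eta$, with $\eta$ orthogonal to both orbitals. On this complement $h-\mu$ is coercive. The analytic implicit function theorem gives a unique small minimizing $\eta(\alpha,\beta,\mu)$, of third order in $(\alpha,\beta)$.

By phase and rotation invariance, the remaining function is analytic in $(x,y,\mu)$. It equals

$$-\mu(x+y)+\tfrac12U_0x^2+Xxy+\tfrac12U_1y^2+O\big((x+y)^3\big).$$

This is strictly convex near the origin. Its minimizer is analytic in $\mu$ and is given by

$$(x,y)=\mu\,\frac{(U_1-X,\;U_0-X)}{U_0U_1-X^2}+O(\mu^2).\tag{10}$$

Both populations are positive, and only the phases of $\alpha$ and $\beta$ are free. This proves (A) for all $\mu$ in an interval $(0,\mu_1)$.

**3.3.3. Harmonics of the density.** Expand $\psi=\sum_l\psi_le^{il\varphi}$. The symmetries require $\psi_l$ to be an analytic function of $(x,y,\mu)$ times the monomial

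$$m_l=\bar\alpha^{\,l-1}\beta^l\quad(l\ge1),\qquad m_l=\alpha^{1-l}\bar\beta^{-l}\quad(l\le0),$$

which has degree $d_l=|2l-1|$. We claim that

$$\psi_l=m_l\big[(-1)^{(d_l-1)/2}u_l+O(x+y+|\mu|)\big]\qquad\text{with }u_l>0.\tag{11}$$

This is true for $l=0,1$. For other $l$, the equation for $\eta$ reads

$$(h_l-\mu)\psi_l=-\sum_{i+j-k=l}\psi_i\;v_{j-k}[\psi_j\bar\psi_k],$$

where $v*(fe^{im\varphi})=v_m[f]e^{im\varphi}$.

Each $v_m$ preserves positivity. For $b=0$ it is the identity. For $b>0$, $v$ is a positive mixture of Gaussians, and $e^{t\cos\varphi}$ has positive Fourier coefficients for $t>0$.

Terms of degree $d_l$ have $d_i+d_j+d_k=d_l$. By induction on $d_l$, they all carry the sign $(-1)^{(d_l-3)/2}$. There is at least one such term: $(i,j,k)=(l-1,1,0)$ for $l\ge2$, and $(l+1,0,1)$ for $l\le-1$. Thus (11) holds with

$$u_l=h_l^{-1}\sum u_i\,v_{j-k}[u_ju_k],$$

where the sum is over these terms. This function is positive, because $h_l$ is a strictly positive real Schrödinger operator and so has a positive Green function.

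Now consider $\rho_j=\sum_k\psi_{k+j}\bar\psi_k$ for $j\ge1$. Its lowest degree, $2j$, comes from the terms with $k\le0<k+j$. All of them have the sign $(-1)^{j-1}$, so they cannot cancel. Choosing $\alpha,\beta>0$ and using (10), we find for every $j\ne0$

$$q_j(\mu):=\int_D\rho_j=\mu^{|j|}\big(c_j+O(\mu)\big),\qquad c_j\neq0,\tag{12}$$

with $q_j$ analytic at $\mu=0$.

**3.3.4. Independence.** Fix $M$. A linear relation violating (B) has the form $c\,\partial_\mu\partial_\varphi\rho=\partial_\varphi P(\partial_\varphi)\rho$, with $P$ a polynomial of degree at most $2M-2$. It implies $c\,q_j'=P(ij)q_j$ for $j\ne0$.

For small $\mu$, the $q_j$ with $1\le|j|\le2M$ are nonzero. Hence $c=0$ forces $P=0$, and we may take $c=1$. Equation (12) then gives

$$\mu P(ij)=|j|+O(\mu),\qquad1\le|j|\le2M.$$

Suppose that such relations existed for a sequence $\mu\to0$. In the limit, a polynomial in $j$ of degree at most $2M-2$ would equal $|j|$ at all these points. Its values at the positive points force it to be $j$, which fails at $j=-1$. So (B) holds for all sufficiently small $\mu$.

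Finally, the $q_j$ and the Gram determinants of the functions in (B) are analytic on $(0,\mu_1)$, and none vanishes identically. Their zeros, for all $j$ and $M$, form a countable set. Any $\mu_0$ outside this set proves Theorem 2. ∎

## 4. Coherence properties

### 4.1. Beyond mean-field theory

The zero-point energy of the Bogoliubov modes also depends on the atom number, so a flat mean-field chemical potential is not enough. The potentials $Y_i$ allow us to cancel this contribution and the higher quantum corrections.

**Theorem 3.** *Take the trap of Theorem 2 with $b>0$. Fix an integer $K\ge1$ and $0<\delta<1$, and apply Theorem 1 with $M\ge\max\{3,(K+1)/\delta\}$. Put $g=s_*/(N-1)$. For every sufficiently small real $\kappa$ and all large $N$, there is $w_N$ such that the ground-state energies of (3) in the trap $V_0+W+\sum_iw_{N,i}Y_i$ obey*

$$E_n=E_N+\mu_N(n-N)+\tfrac12\kappa g\,(n-N)^2+O(N^{-K})\tag{13}$$

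*for some $\mu_N$, uniformly for $|n-N|\le N^{1-\delta}$. For $\kappa=0$, $w_N=O(1/N)$. In this window the ground states $\Psi_n$ are unique, their gaps are bounded below, and their mean numbers of uncondensed atoms are bounded above, independently of $N$.*

*Proof.* The Appendix establishes the last sentence and the expansion

$$E_n=\frac ns\,\mathcal E(s,w)+\sum_{j=0}^{J}n^{-j/2}e_j(s,w)+O(n^{-(J+1)/2}),\qquad s=g(n-1).\tag{14}$$

The $e_j$ are smooth, and the error is uniform for $(s,w)$ near $(s_*,0)$. Take $J=2K$ and substitute $n=(s+g)/g$. Then $E_n=g^{-1}\mathcal F(s,w)+O(N^{-K})$, where

$$\mathcal F=\Big(1+\frac gs\Big)\mathcal E+\sum_{j=0}^Jg^{1+j/2}(s+g)^{-j/2}e_j.$$

Every fixed derivative of $\mathcal F-\mathcal E$ is $O(1/N)$. By Theorem 1 and the inverse function theorem, we can therefore solve

$$\partial_s^2\mathcal F(s_*,w_N)=\kappa,\qquad \partial_s^k\mathcal F(s_*,w_N)=0\quad(3\le k\le M-1),$$

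with $w_N=O(|\kappa|+1/N)$.

Since $s-s_*=g(n-N)$, Taylor's formula gives (13). Its remainder is at most

$$Cg^{M-1}|n-N|^M\le C'N^{1-\delta M}\le C'N^{-K}.$$

This completes the proof. ∎

### 4.2. Condensate interferometry

Consider two separated copies of this trap, with $\kappa=0$, in any normalized state

$$\Phi=\sum_{|k|\le N^{1-\delta}}c_k\,\Psi_{N+k}\otimes\Psi_{N-k}.$$

Let the signal to be measured raise the first well by an energy $\Delta$ per atom. By (13), up to an overall phase,

$$\Phi(t)=\sum_kc_k\,e^{-ik\Delta t}\,\Psi_{N+k}\otimes\Psi_{N-k}+O(tN^{-K})\tag{15}$$

in norm. For $t\ll N^K$ the full many-body state acquires only the signal phase. The rotating and laboratory frames coincide after every full turn.

Let $a_1$ and $a_2$ annihilate a condensate atom in each well. By sect. A.5, the phases of the $\Psi_n$ can be chosen so that $\langle\Psi_{n+1},a^\dagger\Psi_n\rangle=\sqrt N(1+o(1))$ throughout the window. The fringe contrast is then

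$$\frac{|\langle a_1^\dagger a_2\rangle|}{N}=\Big|\sum_k\bar c_{k+1}c_k\Big|+o(1),\qquad t\ll N^K.\tag{16}$$

For binomial splitting and $\delta<1/2$, the weight outside the window vanishes and the contrast tends to one. In a trap at rest, eqs. (1) and (5) limit the same experiment to $t\sim N^{1/2}$. Equation (15) also protects phase-squeezed states with number spread up to $N^{1-\delta}$, which ordinarily dephase faster still.

For $\kappa<0$, the components acquire a quadratic phase $e^{-i\kappa gk^2t}$. Its sign is opposite to that in any trap at rest, so phase diffusion runs backwards although the interactions are repulsive.

### 4.3. Challenges ahead

These are existence results for large $N$. We have not estimated the atom number needed for a given $K$, and the constants, including the gap, depend on $K$ and $W$. An error in $w_N$ restores a curvature proportional to that error.

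We assumed a superposition of ground states and did not analyze its preparation. Excitations and atom loss cause additional dephasing [17], which this construction does not address.

Theorem 1 places no restriction on the interaction strength, but we verified its hypotheses only at weak coupling. We have not verified them for Thomas-Fermi vortex lattices, or extended Theorem 3 to the dilute limit with strong short-range correlations.

## 5. Conclusion

For a single repulsive species in a fixed container, the limit (1) can be overcome by the design of the trap.

- *Traps at rest.* The rate is bounded below by (5).
- *Rotating traps.* The orientation of a vortex pattern can absorb changes in atom number, making $\mu(N)$ flat to any finite order.
- *Quantum fluctuations.* Their contribution can be cancelled as well, giving coherence times beyond any prescribed power of $N$.

## Appendix A. Expansion of the many-body energy

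We use the excitation map of Lewin, Nam, Serfaty and Solovej [13] and follow the expansion strategy of Boßmann, Petrat and Seiringer [15]. We give the argument because we need rotation and smooth, uniform dependence on parameters.

Let $p=(s,w)$ range over a small compact neighborhood of $(s_*,0)$, on which the minimizer $\psi$ is regular. Set $\phi=\psi/\sqrt s$ and $e=\mathcal E/s$, and let $H_n(p)$ have coupling $g=s/(n-1)$.

### A.1. The excitation Hamiltonian

Put $L=h+v*\rho-\mu$, so that $L\phi=0$, and define

$$\tilde v(x,y)=v(x-y)-v*|\phi|^2(x)-v*|\phi|^2(y)+(|\phi|^2,|\phi|^2).$$

Then

$$H_n-ne=\sum_jL_j+\frac{s}{n-1}\sum_{i<j}\tilde v(x_i,x_j),\qquad\int\tilde v(x,y)|\phi(y)|^2dy=0.$$

The unitary map $\sum_k\phi^{\otimes(n-k)}\otimes_s\xi_k\mapsto\bigoplus_k\xi_k$ removes the condensed atoms. Its range is the Fock space over $\phi^\perp$, restricted to particle number $\mathcal N\le n$. It transforms $H_n-ne$ into

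$$\mathbb H=\mathbb K_0+\frac{n-\mathcal N}{n-1}\mathbb K_1+\Big[\mathbb K_2\frac{\sqrt{(n-\mathcal N)(n-\mathcal N-1)}}{n-1}+\mathbb K_3\frac{\sqrt{n-\mathcal N}}{n-1}+\text{h.c.}\Big]+\frac{\mathbb K_4}{n-1}.\tag{17}$$

Here $\mathbb K_0=d\Gamma(L)$ is the second quantization of $L$. The operators $\mathbb K_1,\dots,\mathbb K_4$ are the exchange, pair-creation, cubic and quartic parts of $s\tilde v$. Since $v$ is bounded, they and all their $p$-derivatives are bounded relative to $\mathcal N+1$, $\mathcal N+1$, $(\mathcal N+1)^{3/2}$ and $(\mathcal N+1)^2$, respectively.

To work on a space independent of $p$, we extend (17) to the Fock space over all of $L^2(D)$. We add $a^\dagger(\phi)a(\phi)$ to $\mathbb K_0$ and replace each factor under a square root by its positive part. The extension commutes with $a^\dagger(\phi)a(\phi)$ and with the projection onto $\mathcal N\le n$.

### A.2. The Bogoliubov Hamiltonian

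The limit $\mathbb H_0=\mathbb K_0+\mathbb K_1+\mathbb K_2+\mathbb K_2^\dagger$ is the second quantization of $Q$, plus the added mode. For a regular minimizer it has a simple lowest eigenvalue $e_0$ [13, Theorem 2.1]. Call the normalized eigenvector $\chi_0$.

Positivity of $Q$ gives $\mathbb H_0\ge c\mathcal N-C$. To see this, truncate the square-integrable pair kernel to finitely many eigenmodes of the one-body part. The remainder costs a small multiple of $\mathcal N+1$, and normal ordering in finitely many modes costs a constant.

With $\mathbb T=d\Gamma(1-\nabla^2)$ we also have $\mathbb H_0\ge\frac12\mathbb T-C(\mathcal N+1)$. Together these bounds give $\mathbb H_0\ge c\mathbb T-C$, so $\mathbb H_0$ has compact resolvent.

Let $\mathfrak F_k$ be the space with norm $\|\xi\|_k=\|(\mathcal N+1)^k\xi\|$. For $f=\min(\mathcal N+1,R)^k$, only the pair terms fail to commute with $f$, and $\pm[f,[f,\mathbb H_0]]\le Cf^2$ uniformly in $R$. If $(\mathbb H_0-z)\xi=\eta$, it follows that

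$$\mathrm{Re}\langle f\xi,f\eta\rangle\ge c\|f\xi\|_{1/2}^2-C\|f\xi\|^2\ge\tfrac c2\|f\xi\|_{1/2}^2-C'\|\xi\|^2.$$

Applying the Cauchy-Schwarz inequality and letting $R\to\infty$, we obtain

$$\|\xi\|_{k+1/2}\le C(\|\eta\|_{k-1/2}+\|\xi\|).$$

The resolvent therefore maps $\mathfrak F_k$ into $\mathfrak F_{k+1}$ for all $k\ge0$.

The difference $\mathbb H_0(p)-\mathbb H_0(p')$ is smooth in $p$ as a bounded map from $\mathfrak F_{k+1}$ to $\mathfrak F_k$. By the resolvent identity, the resolvent is smooth on every $\mathfrak F_k$. Contour integration around $e_0$ shows that $e_0$, $\chi_0$ and the reduced resolvent $\mathcal R$ are smooth as well.

### A.3. The perturbation series

Taylor expansion of the coefficients in (17) gives

$$\mathbb H=\sum_{j=0}^Jn^{-j/2}\mathbb H_j+n^{-(J+1)/2}\mathbb S,\qquad\|\mathbb S\xi\|\le C\|\xi\|_{k(J)}.$$

For $j\ge1$, each $\mathbb H_j$ is smooth in $p$ and loses only finitely many powers of $\mathcal N$. Define recursively

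$$e_j=\sum_{i=1}^j\langle\chi_0,\mathbb H_i\chi_{j-i}\rangle,\qquad \chi_j=-\mathcal R\sum_{i=1}^j(\mathbb H_i-e_i)\chi_{j-i}.$$

By sect. A.2 these are smooth, with $\chi_j$ in every $\mathfrak F_k$ and in the domain of $\mathbb K_0$. They contain no quanta in the added mode.

The vector $\sum_{j\le J}n^{-j/2}\chi_j$, projected onto $\mathcal N\le n$, has norm tending to one. It is an approximate eigenvector with error $O(n^{-(J+1)/2})$. Thus some eigenvalue of $H_n$ has the expansion (14).

### A.4. Identification of the ground state

We use the following theorem of Lewin, Nam and Rougerie [14, sect. 3]. If $h$ is bounded below with compact resolvent, $v$ is bounded and the mean-field minimizer is unique up to a phase, then states of energy $ne+o(n)$ have $\langle\mathcal N\rangle=o(n)$.

This also applies along sequences $p_n\to p$, since $\|H_n(p_n)-H_n(p)\|=o(n)$. Arguing by contradiction, for every $\epsilon>0$ and large $n$ we get $\mathbb H\ge c_\epsilon n$ on physical states supported in $\mathcal N\ge\epsilon n$, uniformly in $p$.

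On states supported in $\mathcal N\le2\epsilon n$, eq. (17) gives $\mathbb H\ge\mathbb H_0-C\sqrt\epsilon\,(\mathcal N+1)$. Fix $\epsilon$ small, and join the two estimates with a smooth partition $f_1^2+f_2^2=1$ in the variable $\mathcal N/(\epsilon n)$. The terms which change $\mathcal N$ have norm $O(n)$ and change it by at most two. The localization error is therefore $O(1/n)$, and

$$\mathbb H\ge c\mathcal N-C.\tag{18}$$

This bounds the depletion. Since $\mathbb H\ge\frac12\mathbb T-C(\mathcal N+1)$ for $\mathcal N\le n$, it also bounds $\langle\mathbb T\rangle$ for eigenvectors with bounded eigenvalues.

Along any sequence $n\to\infty$, $p_n\to p$, such eigenvectors thus have strongly convergent subsequences. Testing their equations against finite-particle vectors in the domain of $\mathbb K_0$ shows that the limits are eigenvectors of $\mathbb H_0(p)$.

Since $e_0$ is simple, for large $n$ at most one eigenvalue of $\mathbb H$ lies below $e_0$ plus half the Bogoliubov gap. It must be the one found in sect. A.3. This proves (14), the uniform gap, and convergence of the ground-state excitation vector to $\chi_0$.

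### A.5. Adding one atom

Let $p$ correspond to $n$ atoms at coupling $g$, and let $p'=p+(g,0)$ correspond to $n+1$ atoms. Let $\Psi'$ be the ground state of $H_{n+1}(p)$.

The excitation vectors of $\Psi_n$ and $\Psi'$ refer to the same $\phi$, and both tend to $\chi_0$. On these vectors $a^\dagger(\phi)$ acts as $\sqrt{n+1-\mathcal N}$. Hence $|\langle\Psi',a^\dagger(\phi)\Psi_n\rangle|=\sqrt n\,(1+o(1))$.

Because $\Psi'$ is condensed and $\partial_se=\frac12(|\phi|^2,|\phi|^2)$, eq. (14) gives

$$\langle\Psi',H_{n+1}(p')\Psi'\rangle=E_{n+1}(p)+g(n+1)\partial_se+o(1)=E_{n+1}(p')+o(1).$$

The gap then implies $|\langle\Psi',\Psi_{n+1}\rangle|\to1$.

Across the window of Theorem 3, $\phi$ changes by $o(1)$ in norm, which changes the matrix element by $o(\sqrt N)$. Choosing the phases of the $\Psi_n$ successively gives the relation used in (16).
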